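\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Markov semigroups on Hecke algebras and the Haagerup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Coxeter group of finite rank. Borst, Caspers and Wasilewski asked whether the Hecke von Neumann algebras $\N_q(W)$ have the Haagerup property, and when the word length generates a quantum Markov semigroup on them. We answer the second question completely. We answer the first affirmatively for all $q$ near $1$ if $W$ has no irreducible affine parabolic subgroup of rank at least $3$, in particular for every word hyperbolic $W$, and for all $q$ if $W$ is of FC type. The general case remains open. The main tool is a completely positive substitute for the coproduct.
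\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The von Neumann algebra of a Coxeter group has the Haagerup property because the functions $e^{-t\ell(w)}$ are positive definite \cite{BJS}, and the coproduct $w\mapsto w\otimes w$ turns them into completely positive maps. For Hecke algebras the formula $T_w\mapsto T_w\otimes T_w$ no longer defines a homomorphism. In this paper we replace it by a completely positive map whose first tensor factor is a Hecke algebra with a \emph{larger} parameter, and use that map to prove the Haagerup property.

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and nonempty, labels $m_{ss'}\le\infty$ and length function $\ell$. A subset $J\subset S$ is \emph{spherical} if the subgroup $W_J$ is finite. Let $q=(q_s)_{s\in S}$ be positive numbers such that $q_s=q_{s'}$ whenever $m_{ss'}$ is odd.

\begin{definition}
The \emph{Hecke algebra} $H=H_q(W)$ is the complex $*$-algebra with basis $T_w$, $w\in W$, involution $T_w^*=T_{w^{-1}}$ and multiplication
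$$T_sT_w=\begin{cases}T_{sw}&\text{if }\ell(sw)>\ell(w),\\
T_{sw}+(q_s^{1/2}-q_s^{-1/2})T_w&\text{if }\ell(sw)<\ell(w).\end{cases}$$
This basis is orthonormal for the trace $\tau(T_w)=\delta_{w,1}$. The \emph{Hecke von Neumann algebra} $\N_q(W)$ is the weak closure of $H$ acting on its completion $\ell^2(W)$ by left multiplication (see \cite[Chapter 19]{Da}).
\end{definition}

A \emph{Markov map} of $\N_q(W)$ is a normal, unital, completely positive, $\tau$-preserving map. The algebra has the \emph{Haagerup property} if the identity is a pointwise $\ell^2$-limit of Markov maps that are compact on $\ell^2(W)$. We call $\psi:W\to[0,\infty)$ a \emph{Markov generator} if $T_w\mapsto e^{-t\psi(w)}T_w$ extends to a Markov map for every $t>0$. Sums of Markov generators are Markov generators, and the existence of a proper one implies the Haagerup property.

Borst, Caspers and Wasilewski ask in \cite[Problem 9.1]{BCW} whether $\N_q(W)$ has the Haagerup property, and in which generality $\ell$ is a Markov generator. We begin with the cases of our result that are easiest to state. Recall that $W$ is of \emph{FC type} if every subset of $S$ all of whose labels are finite is spherical.

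\begin{theorem}\label{th:cases}
The algebra $\N_q(W)$ has the Haagerup property in each of the following cases.

(a) No $W_J$ with $|J|\ge3$ is irreducible affine, and $q$ lies in a neighbourhood of $(1,\dots,1)$ depending on $W$. This applies to every word hyperbolic $W$.

(b) $W$ is of FC type and $q$ is arbitrary.

(c) $m_{ss'}\ge4$ for all $s\ne s'$, and $4/5\le q_s\le 5/4$ for all $s$.
\end{theorem}

Theorem \ref{th:cases} is proved in Section \ref{sec:trees}.

\begin{remark}
For $q\ne1$ the Haagerup property was established by Caspers \cite{Ca} for right-angled $W$, and by Caspers, Klisse, Skalski, Vos and Wasilewski \cite{CKSVW} for virtually free $W$. Both classes are of FC type, and both are built from finite groups by amalgamation. Parts (a) and (c) include infinite groups with no label $\infty$, which do not split as amalgams at all. The interval in (c) depends neither on the rank nor on the labels.
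\end{remark}

The three cases come from a single inequality between two constants. The first constant is
$$\kappa(q)=\max_I\ \prod_{s\in I}\max(q_s,q_s^{-1}),$$
where $I$ runs over the irreducible spherical subsets of $S$.

The second one measures how fast root systems branch. Let $\Phi=\Phi^+\sqcup-\Phi^+$ be the root system of the geometric representation, with simple roots $\alpha_s$ and invariant form $(\cdot,\cdot)$, and let $\Phi_J$ be the subsystem of $W_J$. The \emph{depth} $\dep(\beta)$ of $\beta\in\Phi^+$ is the least length of an element that makes $\beta$ negative. For $Q\ge1$ and $F:\Phi_J^+\to\mathbb R$ put
$$\mathcal D_{J,Q}(F)=\sum_{s\in J}\ \sum_{\beta\in\Phi_J^+,\ (\beta,\alpha_s)<0}Q^{-\dep(\beta)}\,\big(F(\beta)-F(s\beta)\big)^2 .$$

\begin{definition}
A subset $J\subset S$ is \emph{$Q$-transient} if there are $s\in J$ and $C>0$ such that $F(\alpha_s)^2\le C\,\mathcal D_{J,Q}(F)$ for all finitely supported $F$. Let $\rho(W)\in[1,\infty]$ be the supremum of those $Q\ge1$ for which every minimal non-spherical $J$ with $|J|\ge3$ is $Q$-transient. If there is no such $Q$, put $\rho(W)=1$.
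\end{definition}

\begin{maintheorem}\label{th:main}
If $\kappa(q)<\rho(W)$, then $\N_q(W)$ has a Markov generator $\psi$ with $\psi\ge c\,\ell-c'$ for some $c,c'>0$. In particular, $\N_q(W)$ has the Haagerup property.
\end{maintheorem}

Theorem \ref{th:main} is proved in Section \ref{sec:roots}. One can rarely take $\psi=\ell$, however close $q$ is to $1$. The next result settles the second question of \cite{BCW}.

\begin{theorem}\label{th:length}
The word length is a Markov generator of $\N_q(W)$ if and only if $q_s=q_{s'}=1$ whenever $3\le m_{ss'}<\infty$.
\end{theorem}

Theorem \ref{th:length} is proved in Section \ref{sec:length}.

We now describe the substitute for the coproduct. A linear map $\phi:H\to B(\V)$, where $\V$ is a Hilbert space, is \emph{completely positive} if $\sum_{i,j}\langle\phi(a_i^*a_j)v_j,v_i\rangle\ge0$ for all finite families $a_i\in H$, $v_i\in\V$.

\begin{definition}
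A \emph{braid family} is a family $(X_s)_{s\in S}$ of bounded self-adjoint operators on a Hilbert space that satisfy the braid relations of $W$. We put $X_w=X_{s_1}\cdots X_{s_k}$ for any reduced word $w=s_1\cdots s_k$. For $Q\in(1,\infty]$, a \emph{$Q$-family} is a braid family with $(X_s-1)(X_s+Q^{-1})=0$ for all $s$.
\end{definition}

For finite $Q$, this is a $*$-representation of $H_Q(W)$ written in the generators $Q^{-1/2}T_s$.

\begin{theorem}\label{th:coproduct}
If $\kappa(q)<Q\le\infty$, then for every $Q$-family $X$ on a Hilbert space $\K$ the map
$$H_q(W)\to B(\K\otimes\ell^2(W)),\qquad T_w\mapsto X_w\otimes T_w,$$
is completely positive.
\end{theorem}

Theorem \ref{th:coproduct} is proved in Section \ref{sec:symmetrizers}.

\begin{remark}
We do not settle the Haagerup property for all $(W,q)$, and the hypotheses on $W$ in Theorem \ref{th:cases}(a),(b) mark the limit of the method. Our maps stay completely positive when $\ell^2(W)$ is replaced by any $*$-representation of $H$, for instance by the character $T_s\mapsto q_s^{1/2}$. For a single parameter $q>1$, the functions $e^{-t\psi}$ are therefore matrix coefficients of $q$-families. Let $J$ be minimal non-spherical with $|J|\ge3$. If $J$ is affine or $q$ is large, the angle criterion for property (T) of \cite{DJ,Ka} forces such a $\psi$ to be bounded on $W_J$. This remark is not used below.
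\end{remark}

\section{Braid families and affine actions}

This section states the two general results behind Theorem \ref{th:main}. Neither assumes anything about $W$. For $J\subset S$ let $H_J$ be the span of the $T_w$, $w\in W_J$.

\begin{theorem}\label{th:local}
Let $Z$ be a braid family on $\V$. The linear map $\phi_Z:H\to B(\V)$, $T_w\mapsto Z_w$, is completely positive if its restriction to $H_J$ is so for every spherical $J$.
\end{theorem}

Theorem \ref{th:local} is proved in Section \ref{sec:order}.

\begin{remark}
For $q=1$ the maps $\phi_Z$ are the quasi-multiplicative maps of Bo\.zejko and Speicher \cite{BS}, who proved their complete positivity for contractions $Z_s$ and finite or affine $W$.
\end{remark}

\begin{definition}
An \emph{affine $Q$-action} is a family $(A_s)_{s\in S}$ of affine transformations of a real affine Hilbert space such that:

$\bullet$ the linear parts of the $A_s$ form a $Q$-family;

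$\bullet$ for every spherical $J$, the maps $A_s$, $s\in J$, have a common fixed point.

\noindent We say that the action \emph{separates} $J\subset S$ if $\inf_x\max_{s\in J}\|A_sx-x\|>0$.
\end{definition}

\begin{example}\label{ex:line}
Suppose that $m_{ab}=\infty$. On $\mathbb R$ put $A_a(x)=0$, $A_b(x)=1$ and $A_s(x)=x$ for $s\ne a,b$. No spherical set contains both $a$ and $b$, so this is an affine $\infty$-action. It separates $\{a,b\}$.
\end{example}

\begin{theorem}\label{th:affine}
Let $\kappa(q)<Q\le\infty$, let $A$ be an affine $Q$-action, and fix a point $x_0$. For a reduced word $w=s_k\cdots s_1$ put $x_i=A_{s_i}x_{i-1}$ and
\begin{equation}\label{eq:psi}
\psi_A(w)=\|x_k-x_0\|^2+\gamma\sum_{i=1}^k\|x_i-x_{i-1}\|^2,\qquad \gamma=\frac{1-Q^{-1}}{1+Q^{-1}}>0 .
\end{equation}
Then $\psi_A(w)$ depends only on $w$, and $\psi_A$ is a Markov generator of $\N_q(W)$.
\end{theorem}

Theorem \ref{th:affine} is proved in Section \ref{sec:fock}. The first term of \eqref{eq:psi} is familiar from isometric group actions. The second has no counterpart there, and it is the one that makes our generators proper.

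\section{Proofs of main results}

We write $\le$ for the Bruhat order and ${}^JW$ for the set of shortest representatives of the cosets $W_Jw$. Inner products are linear in the first variable.

\subsection{An ordering of chambers and proof of Theorem \ref{th:local}}\label{sec:order}

The proof is a Gram--Schmidt process along the following order.

\begin{lemma}\label{le:order}
There is a total order $\prec$ on $W$ with finite initial segments such that:

(a) $x<y$ implies $x\prec y$;

(b) for every $w\in W$ there is a spherical $J$ such that $w'd\succ w$ whenever $w'\in wW_J$, $w'\succeq w$ and $d\in{}^JW\setminus\{1\}$.
\end{lemma}

\begin{proof}
We use the following facts about the Davis complex $\Sigma$ with Moussong's metric \cite[Chapters 5, 7 and 12]{Da}. It is a proper CAT(0) space on which $W$ acts properly by isometries, with a compact strict fundamental domain $K$. The stabilizer of $p\in K$ is a finite subgroup $W_J$, and $p\in uK$ exactly when $u\in W_J$. For a reflection $r$, let $\Sigma_r^+$ and $\Sigma_r^-$ be the unions of the chambers $wK$ with $rw>w$ and with $rw<w$ respectively. These two sets are closed and convex, and they intersect in the fixed set of $r$.

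Fix $o\in K$ with trivial stabilizer and put $f(w)=\operatorname{dist}(o,wK)$. Order $W$ by the value of $f$, then by length, and break the remaining ties arbitrarily. Initial segments are finite because the action is proper.

For (a), let $rw<w$ with $r$ a reflection, and let $x\in wK$. The geodesic from $o$ to $x$ contains a point fixed by $r$, so $\operatorname{dist}(o,rx)\le \operatorname{dist}(o,x)$. Hence $f(rw)\le f(w)$ and $rw\prec w$.

For (b), let $x=wp$ be a point of $wK$ nearest to $o$, and let $W_J$ be the stabilizer of $p$. The convex set $C=\bigcap_{s\in J}\Sigma_s^+$ contains $dK$ for all $d\in{}^JW$.

We check that $C$ coincides with $K$ near $p$. A point $y\in C$ near $p$ lies in $uK$ for some $u\in W_J$, which we take of least length. If $su<u$ for some $s\in J$, then $y\in\Sigma_s^+\cap\Sigma_s^-$, so $y=sy\in suK$, contrary to the choice of $u$. Thus $u=1$.

Now let $w'\in wW_J$ and $w'\succeq w$. Then $x=w'p\in w'K$ and $f(w')\ge f(w)$, so $x$ is also a point of $w'K$ nearest to $o$. It is therefore a local minimum of the distance to $o$ on the convex set $w'C$. In a CAT(0) space such a point is the unique global minimum. For $d\in{}^JW\setminus\{1\}$, the compact set $w'dK\subset w'C$ does not contain $x$. Hence $f(w'd)>f(w)$.
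\end{proof}

\begin{lemma}\label{le:support}
For $x,d\in W$, the product $T_xT_d$ lies in the span of the $T_y$ with $y\ge xd$.
\end{lemma}

\begin{proof}
Use induction on $\ell(d)$, and write $d=sd'>d'$. If $xs>x$, then $T_xT_d=T_{xs}T_{d'}$. Otherwise there is an additional multiple of $T_xT_{d'}$. In that case $\beta=d'^{-1}\alpha_s$ is positive and $xd'\beta=x\alpha_s$ is negative, so $xd'>xd's_\beta=xd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
We must show that the Hermitian form
\begin{equation}\label{eq:form}
\B(a\otimes v,b\otimes v')=\langle\phi_Z(b^*a)v,v'\rangle
\end{equation}
on $H\otimes\V$ is positive semidefinite. The algebra $H$ acts on the first factor, and $\|\cdot\|$ denotes the norm of $\ell^2(W)\otimes\V$.

Fix $w\in W$ and assume by induction that $\B\ge0$ on $U=\sum_{y\prec w}T_y\otimes\V$. Take $J$ as in Lemma \ref{le:order}(b), and write $w=gu_0$ with $g$ shortest in $wW_J$. Let $M\subset H_J\otimes\V$ be the sum of the spaces $T_u\otimes\V$ with $u\in W_J$ and $gu\prec w$. Then $T_gM\subset U$.

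Define $\Pi:H\otimes\V\to H_J\otimes\V$ by $\Pi(T_uT_d\otimes v)=T_u\otimes Z_dv$ for $u\in W_J$ and $d\in{}^JW$, and put $\Lambda=\Pi T_g^*$. Since $\phi_Z(aT_d)=\phi_Z(a)Z_d$ for $a\in H_J$, we have
\begin{equation}\label{eq:gate}
\B(\eta,T_g\xi)=\B(\Lambda\eta,\xi)\qquad(\eta\in H\otimes\V,\ \xi\in H_J\otimes\V).
\end{equation}
The coefficient of $T_uT_d$ in $T_g^*T_y$ is $\langle T_y,T_{gu}T_d\rangle$. Suppose that $y\preceq w\preceq gu$. For $d\ne1$ this coefficient vanishes by Lemmas \ref{le:order} and \ref{le:support}. For $d=1$ it vanishes unless $y=gu=w$, when it equals $1$. Consequently
\begin{equation}\label{eq:triangular}
\Lambda(T_w\otimes v+U)\subset T_{u_0}\otimes v+M\qquad(v\in\V).
\end{equation}

Let $\zeta\in T_w\otimes v+U$ and put $e=T_{u_0}\otimes v$. By hypothesis $\B$ is a bounded positive form on the Hilbert space $H_J\otimes\V$. For $\varepsilon>0$, let $\lambda_\varepsilon$ minimize $\B(e+\lambda,e+\lambda)+\varepsilon\|\lambda\|^2$ over $\lambda\in M$, and put $\xi=e+\lambda_\varepsilon$. Then
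\begin{equation}\label{eq:almost}
\B(\lambda,\xi)=-\varepsilon\langle\lambda,\lambda_\varepsilon\rangle\qquad(\lambda\in M).
\end{equation}
As $\varepsilon\to0$, the minimal values tend to $\inf_{\lambda\in M}\B(e+\lambda,e+\lambda)$, and so $\varepsilon\|\lambda_\varepsilon\|^2\to0$.

Let $\eta$ be either $\zeta$ or $T_g\xi$. By \eqref{eq:triangular}, the vector $\Lambda\eta-\xi$ lies in $M$, and its norm is $O(1+\|\lambda_\varepsilon\|)$. Thus \eqref{eq:gate} and \eqref{eq:almost} give $\B(\eta,T_g\xi)=\B(\xi,\xi)+o(1)$. Since $\zeta-T_g\xi\in U$, we obtain
$$0\le\B(\zeta-T_g\xi,\zeta-T_g\xi)=\B(\zeta,\zeta)-\B(\xi,\xi)+o(1)\le\B(\zeta,\zeta)+o(1).$$
Hence $\B(\zeta,\zeta)\ge0$, which completes the induction.
\end{proof}

\subsection{Symmetrizers and proof of Theorem \ref{th:coproduct}}\label{sec:symmetrizers}

Fix a spherical set $J$. Let $R_s$ be right multiplication by $T_s$ on $H_J$. These operators form a braid family for $W_J$, with $R_wa=aT_w^*$. For $a,b\in H_J$ we have $b^*a=\sum_{w\in W_J}\langle R_wa,b\rangle T_w$. Hence the form \eqref{eq:form} on $H_J\otimes\V$ is given by the operator
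\begin{equation}\label{eq:choi}
\sum_{w\in W_J}R_w\otimes Z_w ,
\end{equation}
and $\phi_Z$ is completely positive on $H_J$ exactly when this operator is positive.

For a braid family $(Y_s)_{s\in J}$ on a finite-dimensional space and $I\subset J$, put
$$P_I=\sum_{w\in W_I}Y_w,\qquad V_I=\bigcap_{s\in I}\im(1+Y_s).$$
The operator $P_I$ is self-adjoint. It is left divisible by each $1+Y_s$, $s\in I$, so $\im P_I\subset V_I$. Call $I$ \emph{exact} if $\im P_I=V_I$. The empty set is exact. Let $w_I$ be the longest element of $W_I$.

Part (b) of the next lemma, and the use of an alternating sum over cosets, are due to Bo\.zejko and Speicher \cite{BS}. For contractions and symmetric groups, exactness is a theorem of J{\o}rgensen, Proskurin and Samo\u{\i}lenko \cite{JPS}.

\begin{lemma}\label{le:exact}
(a) Suppose that all proper subsets of $I$ are exact. If $I$ is reducible or $\|Y_{w_I}\|<1$, then $I$ is exact.

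(b) If $\|Y_s\|\le1$ for all $s\in J$, then $P_J\ge0$.
\end{lemma}

\begin{proof}
(a) If $I$ is the disjoint union of commuting nonempty sets $I_1,I_2$, then $P_I=P_{I_1}P_{I_2}$. The factors are commuting self-adjoint operators, so $\im P_I=\im P_{I_1}\cap\im P_{I_2}=V_I$.

In general, for $I'\subset I$ let $P^{I'}$ be the sum of the $Y_w$ over the shortest representatives of $W_I/W_{I'}$. Then
\begin{equation}\label{eq:alternating}
P_I=P^{I'}P_{I'},\qquad P^I=1,\qquad\sum_{I'\subset I}(-1)^{|I'|}P^{I'}=Y_{w_I}.
\end{equation}
The last identity holds because $w_I$ is the only element of $W_I$ with right descent set $I$. For $I'\ne I$ we have $V_I\subset V_{I'}=\im P_{I'}$, and so $P^{I'}V_I\subset\im P_I$. Therefore $Y_{w_I}-(-1)^{|I|}$ maps $V_I$ into $\im P_I$. If $\|Y_{w_I}\|<1$, this operator is injective, and $I$ is exact by comparing dimensions.

(b) Apply (a) inductively to the families $rY$ with $0\le r<1$. For these, $V_J$ is the whole space, so $\sum_wr^{\ell(w)}Y_w$ is invertible. This self-adjoint operator equals $1$ at $r=0$, so it is positive for all $r\in[0,1]$.
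\end{proof}

\begin{lemma}\label{le:twist}
Let $I$ be irreducible and spherical, with Coxeter number $h$. Let $(X_s)_{s\in I}$ be a $Q$-family on a finite-dimensional space with no nonzero common fixed vector. Then
$$\|X_{w_I}\|^2\le Q^{-h},\qquad \|T_{w_I}\|^2\le\kappa(q)^{h/2}.$$
\end{lemma}

\begin{proof}
In the braid monoid of $W_I$, the square of the lift of $w_I$ is central and equals the $h$-th power of the lift of a Coxeter element $c$ \cite{BrS}. The second inequality follows, since $\|T_s\|^2=\max(q_s,q_s^{-1})$.

For the first we may assume that $X$ is irreducible, of dimension $n$. Then $X_{w_I}^2=X_c^h$ is a scalar $z$. Let $k_s$ be the codimension of the fixed space of $X_s$. These spaces intersect trivially, so $\sum_sk_s\ge n$. Hence $|z|^n=|\det X_c|^h=Q^{-h\sum k_s}\le Q^{-hn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:coproduct}]
By Theorem \ref{th:local}, it suffices to show that \eqref{eq:choi} is positive for $Z_s=X_s\otimes T_s$ and every spherical $J$. The $X_s$, $s\in J$, generate a finite-dimensional $C^*$-algebra, as do the $T_s$. We may therefore assume that $\dim\K<\infty$ and replace $\ell^2(W)$ by $H_J$. So we must show that $P_J\ge0$ for the braid family
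$$Y_s=R_s\otimes X_s\otimes T_s\quad\text{on}\quad H_J\otimes\K\otimes H_J .$$

\emph{Step 1: every $I\subset J$ is exact.} We use induction on $|I|$. By Lemma \ref{le:exact}(a) we may assume that $I$ is irreducible. Write $\K=\K_0\oplus\K_0^\perp$, where $\K_0$ is the common fixed space of the $X_s$, $s\in I$. The two summands can be treated separately.

On the summand coming from $\K_0^\perp$, Lemma \ref{le:twist} gives $\|Y_{w_I}\|^2\le(\kappa(q)/Q)^h<1$, and Lemma \ref{le:exact}(a) applies.

The summand coming from $\K_0$ is an orthogonal sum of copies of $H_I\otimes H_I$, with $Y_s=R_s\otimes T_s$. There $\langle P_I(a\otimes b),a'\otimes b'\rangle=\langle ab,a'b'\rangle$. So $\ker P_I$ is the kernel of multiplication, which is spanned by the vectors $aT_s\otimes b-a\otimes T_sb$ with $s\in I$. By the quadratic relation, such a vector is killed by $1+Y_s$. Thus $\ker P_I\subset\sum_s\ker(1+Y_s)=V_I^\perp$, which is exactness.

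\emph{Step 2: deformation to $q=1$.} Replace $q$ by $(q_s^\theta)$ with $0\le\theta\le1$, keeping $X$ fixed and identifying $H_J$ with $\ell^2(W_J)$. The inequality $\kappa<Q$ persists, so Step 1 applies for every $\theta$.

The eigenvalues of $R_s\otimes T_s$ are $-1$ and $q_s^{\pm\theta}$, and $q_s^{\pm\theta}<Q$. Hence $\ker(1+Y_s)$ is the tensor product of the fixed space of $X_s$ with the $(-1)$-eigenspace of $R_s\otimes T_s$. The orthogonal projection onto it is continuous in $\theta$. The space $V_J$ is the kernel of the sum of these projections, so $\dim V_J$ is upper semicontinuous in $\theta$. The rank of $P_J$ is lower semicontinuous. By Step 1 the two numbers are equal, hence constant.

A continuous path of self-adjoint matrices of constant rank has constant signature. At $\theta=0$ the $Y_s$ are contractions, so $P_J\ge0$ by Lemma \ref{le:exact}(b). Therefore $P_J\ge0$ at $\theta=1$.
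\end{proof}

\subsection{Second quantization and proof of Theorem \ref{th:affine}}\label{sec:fock}

Let $\K$ be the complexified translation space of the affine space, and let $X_s$ be the linear part of $A_s$. Fix $t>0$. Let $\mathcal F$ be the Hilbert space generated by vectors $v_x$, one for each point $x$, with $\langle v_x,v_y\rangle=e^{-t\|x-y\|^2}$. Every choice of an origin $z$ identifies $\mathcal F$ with the symmetric Fock space $\bigoplus_n\operatorname{Sym}^n\K$ through
$$v_x=e^{-t\|x-z\|^2}\sum_{n\ge0}\frac{(2t)^{n/2}}{\sqrt{n!}}\,(x-z)^{\otimes n}.$$
Take $z$ fixed by $A_s$, and let $G_s$ be the self-adjoint contraction $\bigoplus_n\operatorname{Sym}^nX_s$. Splitting $x-z$ into eigenvectors of $X_s$ gives
$$\|x-z\|^2-\|A_sx-z\|^2=\gamma\|A_sx-x\|^2,$$
whence
\begin{equation}\label{eq:G}
G_sv_x=e^{-t\gamma\|A_sx-x\|^2}\,v_{A_sx}.
\end{equation}
In particular, the operator $G_s$ on $\mathcal F$ does not depend on the fixed point $z$.

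Let $J$ be spherical, and take $z$ fixed by all $A_s$ with $s\in J$. Then $G_s=\bigoplus_n\operatorname{Sym}^nX_s$ for all $s\in J$ simultaneously. The case $|J|=2$ shows that $G$ is a braid family.

By Theorem \ref{th:coproduct}, $T_w\mapsto X_w\otimes T_w$ is a completely positive map of $C^*$-algebras $H_J\to B(\K)\otimes H_J$. Applying it repeatedly to the last factor shows that $T_w\mapsto X_w^{\otimes n}\otimes T_w$ is completely positive on $H_J$. After compressing to symmetric tensors and summing over $n$, so is $T_w\mapsto G_w\otimes T_w$.

Theorem \ref{th:local}, applied to the braid family $G_s\otimes T_s$, now shows that the last map is completely positive on all of $H$. Hence so is its compression $T_w\mapsto\langle G_wv_{x_0},v_{x_0}\rangle T_w$. By \eqref{eq:G},
$$\langle G_wv_{x_0},v_{x_0}\rangle=e^{-t\psi_A(w)}.$$
Thus $\psi_A(w)$ is independent of the reduced word, and the compression extends to a Markov map by Lemma \ref{le:normal}. \qed

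\subsection{A walk on roots and proof of Theorem \ref{th:main}}\label{sec:roots}

We deform the wall cocycle of \cite{BJS} by letting each generator act on roots as a Metropolis step. The link between such steps and Hecke algebras is due to Diaconis and Ram \cite{DR}.

\begin{proposition}\label{pr:roots}
For $1<Q<\infty$ there is an affine $Q$-action that separates every $Q$-transient subset of $S$.
\end{proposition}

\begin{proof}
For $\beta\in\Phi^+$ put $\nu(\beta)=\dep(\beta)$ and $\nu(-\beta)=1-\dep(\beta)$. Then
\begin{equation}\label{eq:depth}
\nu(s\beta)=\nu(\beta)-\operatorname{sgn}(\beta,\alpha_s)\qquad(\beta\in\Phi,\ s\in S).
\end{equation}
For $\beta\in\Phi^+\setminus\{\alpha_s\}$ this is \cite[Lemma 4.6.2]{BB}, and the other cases follow from the definition of $\nu$. Give $\Phi$ the measure $\mu(\beta)=Q^{\nu(\beta)}$. For any $F:\Phi\to\mathbb R$ put
$$(X_sF)(\beta)=\begin{cases}F(s\beta)&\text{if }(\beta,\alpha_s)\le0,\\
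Q^{-1}F(s\beta)+(1-Q^{-1})F(\beta)&\text{if }(\beta,\alpha_s)>0.\end{cases}$$
On each two-element orbit $\{\beta,s\beta\}$, the operator $X_s$ has eigenvalues $1$ and $-Q^{-1}$, and it is self-adjoint for $\mu$ by \eqref{eq:depth}. On one-element orbits it is the identity.

To check the braid relations, let $J$ be spherical and consider one $W_J$-orbit in $\Phi$. Let $\beta_0$ minimize $\nu$ on it. Then $(\beta_0,\alpha_s)\le0$ for all $s\in J$, so the stabilizer of $\beta_0$ in $W_J$ is $W_I$, where $I=\{s\in J:(\beta_0,\alpha_s)=0\}$. Let $u\in W_J$ be shortest in $uW_I$, and let $s\in J$. The number $(u\beta_0,\alpha_s)=(\beta_0,u^{-1}\alpha_s)$ is zero if $su\in uW_I$, positive if $su<u$, and negative otherwise. In these three cases the transpose of $X_s$ sends the point mass $\delta_u$ at $u\beta_0$ to
$$\delta_u,\qquad Q^{-1}\delta_{su}+(1-Q^{-1})\delta_u,\qquad\delta_{su}$$
respectively. These formulas describe the action of $Q^{-1/2}T_s$ on the $H_Q(W_J)$-module induced from the character $T_s\mapsto Q^{1/2}$ of $H_Q(W_I)$, that is, on Deodhar's parabolic module \cite{De}. Hence $X$ is a $Q$-family on $L^2(\Phi,\mu)$.

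Let $A_s$ be the restriction of $X_s$ to the affine space $\mathbf 1_{\Phi^+}+L^2(\Phi,\mu)$. This space is preserved because $X_s\mathbf 1_{\Phi^+}-\mathbf 1_{\Phi^+}$ is supported on $\{\pm\alpha_s\}$. For spherical $J$, the indicator function of the $W_J$-invariant set $\Phi^+\setminus\Phi_J$ is a common fixed point. So $A$ is an affine $Q$-action.

Now let $J$ be $Q$-transient, with $s\in J$ as in the definition. Suppose that $F-\mathbf 1_{\Phi^+}$ has finite support. Define finitely supported functions on $\Phi_J^+$ by $F_+(\beta)=1-F(\beta)$ and $F_-(\beta)=F(-\beta)$. For $a\in S$ we have
$$\|A_aF-F\|^2=(1+Q^{-1})\sum_{\beta\in\Phi,\ (\beta,\alpha_a)<0}\mu(\beta)\big(F(\beta)-F(a\beta)\big)^2 .$$
If $\beta\in\Phi^+$ and $(\beta,\alpha_a)<0$, the pairs $\{\beta,a\beta\}$ and $\{-\beta,-a\beta\}$ enter the last sum with weights $Q^{\dep(\beta)}$ and $Q^{-\dep(\beta)}$. The pair $\{\pm\alpha_a\}$ has weight $1$. Therefore
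$$\sum_{a\in J}\|A_aF-F\|^2\ge\mathcal D_{J,Q}(F_+)+\big(F(\alpha_s)-F(-\alpha_s)\big)^2+\mathcal D_{J,Q}(F_-).$$
The three numbers $F_+(\alpha_s)$, $F(\alpha_s)-F(-\alpha_s)$ and $F_-(\alpha_s)$ add up to $1$. By transience, the right side is thus bounded below by a positive constant independent of $F$. Such $F$ are dense in the affine space, so $A$ separates $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $Q$ with $\kappa(q)<Q<\rho(W)$. Since $\mathcal D_{J,Q}$ decreases with $Q$, every minimal non-spherical $J$ with $|J|\ge3$ is $Q$-transient. Consider the action of Proposition \ref{pr:roots}, together with the actions of Example \ref{ex:line} for all pairs with label $\infty$. Every non-spherical set contains a minimal one, so it is separated by one of these finitely many actions. Let $\psi$ be the sum of the corresponding functions $\psi_A$. It is a Markov generator by Theorem \ref{th:affine}.

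Let $n$ exceed the length of every element of every finite $W_J$. Consider $n$ consecutive letters $s_{j+n}\cdots s_{j+1}$ of a reduced word. The set $J$ of these letters is not spherical, so one of our actions $A$ separates it. In the notation of \eqref{eq:psi}, put $D=\sum_{i=j+1}^{j+n}\|x_i-x_{i-1}\|$. The maps $A_s$ are $1$-Lipschitz, so for $j<i\le j+n$,
$$\|A_{s_i}x_j-x_j\|\le\|x_j-x_{i-1}\|+\|x_i-x_j\|\le2D .$$
Hence $D$ is bounded below by a positive constant. These $n$ letters contribute at least $\gamma D^2/n$ to the second term of \eqref{eq:psi}. Cutting a reduced word for $w$ into disjoint blocks gives $\psi(w)\ge\delta\lfloor\ell(w)/n\rfloor$, with $\delta>0$ independent of $w$.
\end{proof}

\subsection{Trees of reflections and proof of Theorem \ref{th:cases}}\label{sec:trees}

We identify positive roots with reflections. The following is the usual flow criterion for transience (see \cite[Chapters 2 and 3]{LP}).

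\begin{lemma}\label{le:flow}
Suppose that the vertices $u$ of a locally finite rooted tree are labelled by distinct reflections $\beta_u$ of $W_J$, and that the root is labelled by a simple reflection. Suppose that the label of each child is conjugate to that of its parent by an element of $W_J$ of length at most $k$. Let $\theta\ge0$ be a function on the vertices, equal to $1$ at the root, whose value at each vertex is the sum of its values at the children. If $\theta(u)=O(\lambda^{-|u|})$, where $|u|$ is the level of $u$, then $J$ is $Q$-transient whenever $1\le Q^k<\lambda$.
\end{lemma}

\begin{proof}
Let $\alpha_s$ label the root, and let $u^-$ denote the parent of $u$. For finitely supported $F$, summation over the non-root vertices gives $F(\alpha_s)=\sum_u\theta(u)(F(\beta_{u^-})-F(\beta_u))$. Hence
$$F(\alpha_s)^2\le\sum_u\theta(u)^2Q^{k|u|}\cdot\sum_uQ^{-k|u|}\big(F(\beta_{u^-})-F(\beta_u)\big)^2 .$$
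The values of $\theta$ on each level add up to $1$, so the first factor is finite.

Consider the graph on $\Phi_J^+$ with edges $\{\beta,a\beta\}$, $a\in J$. Join $\beta_{u^-}$ to $\beta_u$ in it by a path of length at most $k$. By \eqref{eq:depth}, the roots on this path have depth at most $k|u|+1$. The labels are distinct and the graph has bounded degree, so each edge lies on a bounded number of these paths. Thus the second factor is at most a constant times $\mathcal D_{J,Q}(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cases}]
In each case we apply Theorem \ref{th:main}.

(a) Since $\kappa$ is continuous and $\kappa(1)=1$, it suffices to show that $\rho(W)>1$. Let $J$ be minimal non-spherical with $|J|\ge3$. By Lann\'er's theorem \cite[Section 6.9]{Da}, $W_J$ is either irreducible affine or a cocompact reflection group in real hyperbolic space of dimension $|J|-1$. The first possibility is excluded by hypothesis. (It cannot occur for word hyperbolic $W$, since $W_J$ would contain $\mathbb Z^2$.)

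Let $\Omega$ be the closure of the mirror of a simple reflection in the compactified hyperbolic space. The pairs of fixed points of loxodromic elements of a cocompact group are dense among pairs of boundary points. So there are loxodromic $g_1,g_2\in W_J$ whose four fixed points are distinct and lie outside $\Omega$. Choose disjoint closed neighbourhoods $U_1,U_2$ of the attracting points that avoid $\Omega$ and the repelling points. After passing to powers, $g_i(\Omega\cup U_1\cup U_2)\subset U_i$.

The mirrors $g_{i_n}\cdots g_{i_1}\Omega$ are then pairwise distinct, and their reflections label a binary tree. Lemma \ref{le:flow} applies with $\theta(u)=2^{-|u|}$ and $k=\max_i\ell(g_i)$. So $J$ is $Q$-transient for some $Q>1$. There are finitely many $J$, whence $\rho(W)>1$.

(b) For $W$ of FC type every minimal non-spherical set has two elements, so $\rho(W)=\infty$.

(c) Spherical sets have at most two elements, so $\kappa(q)\le25/16<\varphi$, where $\varphi=(1+\sqrt5)/2$. We show that $\rho(W)\ge\varphi$.

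The sets to be considered are triples $J=\{a,b,c\}$. Take the tree of finite prefixes $u_0u_1\cdots u_n$ of those infinite words in $J$ that begin with $abc$ and contain no factor of the form $xx$ or $xyxy$. Label such a prefix by the reflection $u_n\cdots u_1u_0u_1\cdots u_n$. This palindrome has no such factor either, so no braid move applies to it. By Tits' solution of the word problem, it is the unique reduced word of its element. The labels are therefore distinct, and we may take $k=1$.

A vertex whose last three letters are distinct has two children: one of the same kind, and one ending in a factor $xyx$. Give them the shares $\varphi^{-1}$ and $\varphi^{-2}$ of its value of $\theta$. A vertex ending in $xyx$ has a single child, which is of the first kind. Thus $\theta(u)=O(\varphi^{-|u|})$, and Lemma \ref{le:flow} shows that $J$ is $Q$-transient for $1\le Q<\varphi$.
\end{proof}

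\subsection{Dihedral subgroups and proof of Theorem \ref{th:length}}\label{sec:length}

For $0<r<1$ let $\phi_r(T_w)=r^{\ell(w)}T_w$. This is the map $\phi_Z$ for $Z_s=rT_s$.

Suppose that the condition on $q$ holds, and let $J$ be spherical. The operator \eqref{eq:choi} is the product of commuting operators $P_I$, one for each irreducible component $I$ of $J$, formed from $Y_s=rR_s\otimes T_s$. If $I=\{s\}$, then $P_I=1+Y_s\ge1-r$. If $|I|\ge2$, then $q_s=1$ on $I$, and $P_I\ge0$ by Lemma \ref{le:exact}(b). By Theorem \ref{th:local} and Lemma \ref{le:normal}, $\ell$ is a Markov generator.

Conversely, let $J=\{a,b\}$ with $3\le m=m_{ab}<\infty$ and $q_a\ne1$. Assume that $\phi_r$ is positive on $H_J$ for all $r<1$. Inverting the parameter on a conjugacy class of generators amounts to changing the signs of some $T_w$. So we may assume that $q_a>1$ and $q_b\ge1$.

Let $\chi$ be the character $T_s\mapsto q_s^{1/2}$ of $H_J$, and now put $Y_s=r\chi(T_s)T_s$. Then $\chi(\phi_r(x))=\tau(P_Jx)$ for $x\in H_J$, so $P_J\ge0$. The eigenvalues of $Y_s$ are $rq_s$ and $-r$, and \eqref{eq:alternating} gives
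\begin{equation}\label{eq:dihedral}
P_JE=1-Y_{w_J},\qquad\text{where } E=(1+Y_a)^{-1}+(1+Y_b)^{-1}-1 .
\end{equation}
Let $f_s$ be the negative spectral projection of $T_s$. Then $E\ge(1-r)^{-1}(f_a+f_b)-1$. In an irreducible representation $\pi\ne\chi$, the operator $f_a+f_b$ is invertible, so $\pi(E)$ is positive definite for $r$ near $1$. Hence $\pi(P_JE)$ has nonnegative spectrum. Letting $r\to1$ in \eqref{eq:dihedral}, we get
\begin{equation}\label{eq:bound}
\chi(T_{w_J})\,\pi(T_{w_J})\le1\qquad\text{for all irreducible }\pi\ne\chi .
\end{equation}

The element $T_{w_J}$ is self-adjoint and invertible for all parameters. Deforming to $q=1$ shows that it has exactly $m$ positive eigenvalues in the regular representation, counted with multiplicity.

The algebra $H_J$ is generated by two projections, so its irreducible representations have dimension at most $2$. In a two-dimensional one, $\det T_a=\det T_b=-1$ and $T_{w_J}^2$ is scalar, so $T_{w_J}^2=1$. Since $\chi(T_{w_J})>1$, inequality \eqref{eq:bound} forces $T_{w_J}=-1$ there. Hence exactly $m$ characters are positive on $T_{w_J}$.

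For odd $m$ this is impossible, as there are only two characters. For even $m$ there are four. The character $\pi$ with $\pi(T_a)=q_a^{1/2}$ and $\pi(T_b)=-q_b^{-1/2}$ satisfies $|\chi(T_{w_J})\pi(T_{w_J})|=q_a^{m/2}>1$, so $\pi(T_{w_J})<0$ by \eqref{eq:bound}. This leaves at most three positive characters, while $m\ge4$. The contradiction shows that $\ell$ is not a Markov generator. \qed

\section{Appendix: normal extension of multipliers}

We include the standard passage from $H$ to its weak closure.

\begin{lemma}\label{le:normal}
Let $\sigma:W\to\mathbb R$ satisfy $\sigma(1)=1$. If the map $\phi:H\to B(\ell^2(W))$, $T_w\mapsto\sigma(w)T_w$, is completely positive, then it extends to a Markov map of $\N_q(W)$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the separated completion of $H\otimes\ell^2(W)$ for the form \eqref{eq:form} built from $\phi$. The algebra $H$ is generated by projections, so left multiplication defines a bounded $*$-representation $\pi$ of $H$ on $\mathcal E$. Since $\tau\phi=\tau$, for $a,b,x\in H$ we have
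$$\|\pi(x)(a\otimes b)\|^2=\tau\big(b^*\phi(a^*x^*xa)b\big)\le\|a\|^2\|b\|^2\,\tau(x^*x),$$
where $\|a\|$ and $\|b\|$ are operator norms. Thus $x\mapsto\pi(x)(a\otimes b)$ extends to a bounded intertwiner $\ell^2(W)\to\mathcal E$. The images of these intertwiners span a dense subspace. By polar decomposition, $\pi$ is contained in a multiple of the regular representation, so it extends normally to $\N_q(W)$.

Let $V:\ell^2(W)\to\mathcal E$ be the isometry $v\mapsto1\otimes v$. Then $V^*\pi(\cdot)V$ is a normal unital completely positive extension of $\phi$. By normality, it takes values in $\N_q(W)$ and preserves $\tau$.
\end{proof}

\end{document}
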